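# A short proof of Yau's theorem on minimal witnesses in Coxeter groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\beta$ be an inversion of an element $x$ of a Coxeter group. Yau proved that the set of $y$ with $\Phi(x)\cap\Phi(y)=\{\beta\}$, if nonempty, has a least element in the weak order. We prove this by writing the element down. It is $u(u^{-1}\vee s)$, where $(u,us)$ is the step at which any reduced word for $x$ crosses the wall of $\beta$. The proof assumes only the exchange condition and two elementary facts about inversion sets. The method also reproves that cone type parts have least elements, and extends the theorem from $\{\beta\}$ to any subset of $\Phi(x)$.

## 1. Introduction

Let $(W,S)$ be a Coxeter system with identity $e$, length function $\ell$, simple roots $\alpha_s$ and positive roots $\Phi^+$. The *inversion set* of $w\in W$ is
$$\Phi(w)=\{\alpha\in\Phi^+ : w^{-1}\alpha<0\}.$$
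We call $v$ a *prefix* of $w$, and write $v\preceq w$, if $\ell(w)=\ell(v)+\ell(v^{-1}w)$. This is the right weak order. The word "least" and the join symbol $\vee$ refer to it. The right-descent roots of $w$ form the set $\Phi^R(w)=\{-w\alpha_r : r\in S,\ wr\prec w\}$. A subset of $W$ is *convex* if it contains every Cayley graph geodesic between two of its elements.

The *cone type* of $w$ is $T(w)=\{v:\ell(wv)=\ell(w)+\ell(v)\}$. The fibres of the map $x\mapsto T(x^{-1})$ are the *cone type parts*. An element $g$ is a *gate* if it is the least element of its cone type part, and a *tight gate* if also $|\Phi^R(g)|=1$.

The *witnesses* of a root $\beta$ with respect to $x$ are the elements of
$$Y(x,\beta)=\{y\in W:\Phi(x)\cap\Phi(y)=\{\beta\}\}.$$

**Theorem 1.** *Let $x\in W$ and $\beta\in\Phi(x)$, and suppose that $Y(x,\beta)\neq\emptyset$. Take any reduced word $x=s_1\cdots s_n$, and let $i$ be the index with $\beta=s_1\cdots s_{i-1}\alpha_{s_i}$. Put $u=s_1\cdots s_{i-1}$ and $s=s_i$.*

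**(a)** *The join $u^{-1}\vee s$ exists, and*
$$g=u\,(u^{-1}\vee s)$$
*is the least element of $Y(x,\beta)$. In particular, $g$ is the unique witness of minimal length.*

**(b)** *The set $Y(x,\beta)$ is convex.*

**(c)** *The element $g$ is a tight gate, with $\Phi^R(g)=\{\beta\}$.*

**(d)** *For every $x'$ in the cone type part of $x$, the least element of $Y(x',\beta)$ is also $g$.*

### Previous results

Apart from the formula for $g$, Theorem 1 is due to Yau [Y, Theorem 1, Theorem 3.1 and Corollary 1]. Earlier, Parkinson and Yau showed that any witness of minimal length is a tight gate [PaY, Proposition 4.34], without proving uniqueness.

Yau's proof is the only previous one I know. It adapts a method of Przytycki and Yau [PrY], which follows Osajda and Przytycki [OP]. It joins two witnesses by a geodesic, which consists of witnesses by convexity, and reroutes the path around a rank-two residue at each peak. An argument in dihedral root subsystems shows that the new path still consists of witnesses. Projections onto residues and a lexicographic order on paths show that the process terminates. Part (c) is then quoted from [PaY], and part (d) uses the existence of gates [PaY, Theorem 1].

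### What is new

The new contributions are the formula for $g$ and the proof it gives. After translation by $u^{-1}$, every witness becomes a common upper bound of $u^{-1}$ and $s$. Their least upper bound then translates back to a witness.

This proof of (a) needs no convexity, residues, dihedral subgroups or path modification. Parts (b)–(d) take a few lines each, and no result about cone types is assumed. The existence of bounded joins is a textbook fact, also used in [Y]. We include its short proof so that no work is left in a citation.

Section 5 gives two by-products. One is a short proof of [PaY, Theorem 1]. The other extends (a) to arbitrary prescribed intersections, a statement I have not seen elsewhere.

## 2. Preliminaries

We assume three standard facts [BB, §§1.4, 1.5, 4.4 and Proposition 3.1.3].

**(E)** If $r\in S$ and $r\preceq w$, then deleting a suitable letter from any reduced word for $w$ gives a reduced word for $rw$.

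**(I)** If $w=s_1\cdots s_n$ is reduced, then $\Phi(w)$ consists of the $n$ distinct roots $s_1\cdots s_{i-1}\alpha_{s_i}$.

**(O)** We have $v\preceq w$ if and only if $\Phi(v)\subseteq\Phi(w)$. In particular, for $r\in S$, we have $r\preceq w$ if and only if $w^{-1}\alpha_r<0$.

We use two familiar rules. The first is cancellation:
$$\text{if } a\preceq c,\text{ then}\qquad a\preceq b\preceq c\iff a^{-1}b\preceq a^{-1}c. \tag{1}$$
Both sides say that $\ell(c)=\ell(a)+\ell(a^{-1}b)+\ell(b^{-1}c)$.

The second is
$$y\in T(u^{-1})\iff u^{-1}\preceq u^{-1}y\iff \Phi(u)\cap\Phi(y)=\emptyset. \tag{2}$$
The first equivalence is the definition. For the second, note that $\Phi(u^{-1})=-u^{-1}\Phi(u)$. By (O), the relation $u^{-1}\preceq u^{-1}y$ therefore says that $-y^{-1}\alpha<0$ for all $\alpha\in\Phi(u)$.

The next lemma is due to Björner. The proof is essentially that of [BB, Theorem 3.2.1].

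**Lemma 2.** *If $a,b\in W$ have a common upper bound, then they have a least one, $a\vee b$.*

*Proof.* We show that if $m$ is a longest common prefix of a nonempty set $X\subseteq W$, then every common prefix $p$ of $X$ satisfies $p\preceq m$. The lemma follows by taking $X$ to be the set of common upper bounds of $a$ and $b$.

Induct on $\ell(p)$, the case $p=e$ being trivial. Choose $r\in S$ with $r\preceq p$, and suppose that $r\not\preceq m$, so $\ell(rm)>\ell(m)$. For $w\in X$, apply (E) to a reduced word for $w$ that begins with one for $m$. The deleted letter cannot lie in $m$. Hence $m\preceq rw$, and so $rm\preceq w$ by (1). Thus $rm$ is a longer common prefix, a contradiction.

So $r\preceq m$. By (1), $rp$ is a common prefix of $rX$ and $rm$ is a longest one. Induction gives $rp\preceq rm$, and (1) gives $p\preceq m$. ∎

## 3. The least witness

*Proof of Theorem 1(a).* Let $y$ be any witness. By (I) we have $\Phi(u)\subseteq\Phi(x)\setminus\{\beta\}$, so $\Phi(u)\cap\Phi(y)=\emptyset$. Also $(u^{-1}y)^{-1}\alpha_s=y^{-1}\beta<0$. By (2) and (O), these two statements say that
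$$u^{-1}\preceq u^{-1}y\qquad\text{and}\qquad s\preceq u^{-1}y.$$
So $u^{-1}\vee s$ exists. The element $g=u(u^{-1}\vee s)$ does not depend on $y$, and it satisfies
$$u^{-1}\preceq u^{-1}g\preceq u^{-1}y\qquad\text{and}\qquad s\preceq u^{-1}g.$$
The first relation gives $g\preceq y$ by (1). The second says that $g^{-1}\beta<0$. Therefore
$$\beta\in\Phi(x)\cap\Phi(g)\subseteq\Phi(x)\cap\Phi(y)=\{\beta\}.$$
So $g$ is a witness, and it is a prefix of every witness. ∎

**Example.** In type $A_3$, let $x=s_1s_3s_2$ and $\beta=\alpha_1+\alpha_2+\alpha_3$. Then $u=s_1s_3$ and $s=s_2$. The join $u^{-1}\vee s$ is the longest element $s_1s_3s_2s_1s_3s_2$, so $g=s_2s_1s_3s_2$. Indeed,
$$\Phi(x)=\{\alpha_1,\ \alpha_3,\ \beta\},\qquad \Phi(g)=\{\alpha_2,\ \alpha_1+\alpha_2,\ \alpha_2+\alpha_3,\ \beta\}.$$

## 4. The remaining assertions

*Proof of (b).* This is the usual argument that half-spaces are convex. Let $z$ lie on a geodesic between witnesses $y$ and $y'$, so that $y^{-1}z\preceq y^{-1}y'$. For $\alpha\in\Phi(x)$, the roots $y^{-1}\alpha$ and $y'^{-1}\alpha$ have the same sign. So the positive root among $\pm y^{-1}\alpha$ is not in $\Phi(y^{-1}y')$. By (O) it is not in $\Phi(y^{-1}z)$ either, which means that $z^{-1}\alpha$ has the same sign as $y^{-1}\alpha$. Hence $z$ is a witness. ∎

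Parts (c) and (d) both follow from one observation:
$$\text{if }\beta\in\Phi^R(v),\text{ then } Y(v,\beta)\text{ is a union of cone type parts.} \tag{3}$$
To see this, write $\beta=-v\alpha_r$ with $vr\prec v$. Then $\Phi(v)=\Phi(vr)\sqcup\{\beta\}$ by (I), so (2) gives
$$z\in Y(v,\beta)\iff vr\in T(z^{-1})\ \text{ and }\ v\notin T(z^{-1}). \tag{4}$$
The right side depends only on $T(z^{-1})$.

*Proof of (c).* Since $g\ne e$, there is some $r\in S$ with $gr\prec g$. For any such $r$ we have $\Phi(gr)=\Phi(g)\setminus\{-g\alpha_r\}$. By (a), $gr$ is not a witness, so the removed root is $\beta$. Hence $\Phi^R(g)=\{\beta\}$.

Since $\beta\in\Phi(us)\subseteq\Phi(x)$, we have $g\in Y(us,\beta)$. By (a), applied to $us$ in place of $x$, the element $g$ is the least element of $Y(us,\beta)$. By (3), this set contains the whole cone type part of $g$. So $g$ is a gate. ∎

*Proof of (d).* We have $x\in Y(g,\beta)$ and $\beta\in\Phi^R(g)$. So (3) gives $x'\in Y(g,\beta)$, that is, $g\in Y(x',\beta)$. By (a), $Y(x',\beta)$ has a least element $g'$, and $g'\preceq g$. Exchanging the roles of $x$ and $x'$ gives $g\preceq g'$. ∎

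This completes the proof of Theorem 1.

## 5. Two by-products

The first assertion of the next corollary is [PaY, Theorem 1], which was reproved by path modification in [PrY]. The second is [Y, Theorem 4.1]. Neither was used above.

**Corollary 3.** *Every cone type part has a least element. This element is a join of tight gates, where the empty join is $e$.*

*Proof.* Let $Q$ be the cone type part of $x$, and put $T=T(x^{-1})$. Consider the pairs $(u,s)\in W\times S$ with $u\prec us$, $u\in T$ and $us\notin T$. For each such pair, (4) gives $Q\subseteq Y(us,u\alpha_s)$. By Theorem 1, the tight gate $u(u^{-1}\vee s)$ has $u\alpha_s$ as an inversion and is a prefix of every element of $Q$.

These tight gates are prefixes of $x$, so there are finitely many of them and their join $m$ exists. It too is a prefix of every element of $Q$. It remains to show that $T(m^{-1})=T$.

Since $m\preceq x$, (O) and (2) give $T\subseteq T(m^{-1})$. Conversely, let $w\notin T$. Since $e\in T$, a reduced word for $w$ leaves $T$ at some step $(u,us)$. Then $u\alpha_s\in\Phi(w)\cap\Phi(m)$, so $w\notin T(m^{-1})$. ∎

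Translating one letter at a time removes the restriction that the intersection be a single root. The induction below is in the spirit of the "simple refinements" of [PaY].

**Proposition 4.** *For every $x\in W$ and every $A\subseteq\Phi(x)$, the set $\{y\in W:\Phi(x)\cap\Phi(y)=A\}$ is empty or has a least element.*

*Proof.* Call the nonempty sets of this form *$x$-regions*. Each is obtained by prescribing the sign of $y^{-1}\alpha$ for every $\alpha\in\Phi(x)$. We induct on $\ell(x)$. The only $e$-region is $W$, whose least element is $e$.

Write $x=rx'$ with $r\in S$ and $\ell(x')<\ell(x)$. Then $\Phi(x)=\{\alpha_r\}\sqcup r\Phi(x')$ by (I). If $F$ is an $x$-region, then $rF$ is obtained by prescribing the sign of $w^{-1}\alpha$ for $\alpha\in\{\alpha_r\}\cup\Phi(x')$. So there is an $x'$-region $F'$ with
$$rF=\{w\in F': r\not\preceq w\}\qquad\text{or}\qquad rF=\{w\in F': r\preceq w\}.$$
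Let $c$ be the least element of $F'$, and let $w\in rF$.

In the first case, $c\preceq w$ forces $r\not\preceq c$, so $c$ is the least element of $rF$. In the second case, $c\vee r$ exists and $c\preceq c\vee r\preceq w$. By (O) we get $c\vee r\in F'$, so $c\vee r$ is the least element of $rF$.

By (1), left multiplication by $r$ preserves the order within $\{w:r\preceq w\}$ and within its complement. Hence $F$ has a least element. ∎

## References

[BB] A. Björner and F. Brenti, *Combinatorics of Coxeter Groups*, Graduate Texts in Mathematics 231, Springer, 2005.

[OP] D. Osajda and P. Przytycki, *Coxeter groups are biautomatic*, arXiv:2206.07804.

[PaY] J. Parkinson and Y. Yau, *Cone types, automata, and regular partitions in Coxeter groups*, Adv. Math. 398 (2022), 108146; arXiv:2107.09962.

[PrY] P. Przytycki and Y. Yau, *A pair of Garside shadows*, Algebraic Combinatorics 7 (2024), no. 6; arXiv:2310.06267.

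[Y] Y. Yau, *Combinatorics of cone types in Coxeter groups*, arXiv:2410.22599.
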